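\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\theenumi}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\ep}{\varepsilon}
\newcommand{\s}{\sigma}
\newcommand{\ot}{\otimes}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Low degree equations for secant varieties]{Low degree equations for secant varieties and a sharp form of the cactus barrier}
\author{Claude}
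\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every order $d\ge 3$ we determine asymptotically which secant varieties of Veronese and Segre varieties have an equation of low degree. Let $e=\lfloor d/2\rfloor$. For forms of degree $d$ in $n$ variables the threshold is $n^e/e!$ if $d$ is even and $2n^e/e!$ if $d$ is odd. For tensors in $(\CC^n)^{\ot d}$ it is $n^e$, respectively $2n^e$. Below the threshold, minors of catalecticant and Koszul matrices give equations of degree $O(r)$ for the $r$-th secant variety. We prove that once $r$ exceeds the threshold by a factor $1+\ep$ and $n$ is large, every nonzero equation, determinantal or not, has degree at least $r^{1+c}$, where $c>0$ depends only on $d$. We also draw consequences for Veronese re-embeddings of arbitrary varieties.
\end{abstract}

\maketitle

\section{Introduction}

The $r$-th secant variety of a nondegenerate projective variety has no equations of degree at most $r$. For Veronese and Segre varieties with $r$ small, equations of degree $r+1$, or of degree proportional to $r$, arise as minors of matrices of linear forms. These minors run out long before the secant varieties fill the ambient space, and one would like to know whether other low degree equations take over. In this paper we show that they do not. In every order, the range of $r$ in which there is any equation of nearly linear degree is asymptotically the range already covered by the known minors.

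The base field is $\CC$ throughout, and varieties are irreducible.

\subsection{The least degree of an equation}

For a variety $X\subset\PP V$, let $\s_r(X)$ be the closure of the union of the linear spaces spanned by $r$ points of $X$. The \emph{border rank} of a point is the least $r$ for which it lies on $\s_r(X)$. Let $\alpha_r(X)$ be the least degree of a nonzero form vanishing on $\s_r(X)$, with $\alpha_r(X)=\infty$ if $\s_r(X)=\PP V$.

Fix $d\ge3$, and put $e=\lfloor d/2\rfloor$ and $W=\CC^n$. We treat two cases together:
\[
\begin{array}{llll}
\text{Veronese:}& V=S^dW, & X=v_d(\PP W), & h=n^e/e!,\\[2pt]
\text{Segre:}& V=W^{\ot d}, & X=Seg(\PP W\times\dots\times\PP W), & h=n^e.
\end{array}
\]
In both cases set
\[
\kappa=\Bigl\lfloor\frac{d-1}{e}\Bigr\rfloor h=
\begin{cases} h&\text{if $d$ is even,}\\ 2h&\text{if $d$ is odd.}\end{cases}
\]
The border rank of a general point of $\PP V$ is at least a constant times $n^{d-1}$, which is much larger than $\kappa$. Our main result is that $\alpha_r(X)$ jumps at $\kappa$.

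\begin{theorem}\label{thm_main}
Fix $d\ge 3$ and $\ep>0$. For all sufficiently large $n$ the following hold.
\begin{enumerate}
\item\label{item_below} If $d$ is even and $r<\kappa$, then $\alpha_r(X)=r+1$. If $d$ is odd and $r\le(1-\ep)\kappa$, then $\alpha_r(X)\le C_\ep r$, where $C_\ep$ depends only on $\ep$.
\item\label{item_above} If $r\ge(1+\ep)\kappa$, then
\[
\alpha_r(X)\ \ge\ r\, n^{1/(50d)}.
\]
\end{enumerate}
\end{theorem}

Part \ref{item_below} comes from standard constructions, and shows that the threshold in \ref{item_above} cannot be lowered. For instance, for quartic forms in many variables, catalecticant minors certify border rank up to about $n^2/2$. By \ref{item_above}, no polynomial of degree $O(n^2)$ certifies border rank larger than $0.51\,n^2$ for any quartic.

The theorem also restricts the degrees of defining equations when $r$ is below the threshold.

\begin{corollary}\label{cor_fixed_order}
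For every $d\ge3$ there is an $r_0$ with the following property. If $r\ge r_0$ and $n$ is any integer such that $\s_r(X)\ne\PP V$, then $\s_r(X)$ is not cut out set-theoretically by equations of degree less than $r^{1+1/(50d^2)}$.
\end{corollary}

In the next statement the dimension stays fixed and the degree of the embedding is arbitrary.

\begin{corollary}\label{cor_reembedding}
There is an $n_0$ with the following property. Let $Y\subset\PP U$ be a projective variety of dimension $n\ge n_0$, let $k\ge3$ and let $r\ge 9n$. Then all equations of $\s_r(v_k(Y))$ of degree at most $\frac15 r\,n^{1/150}$ vanish on a linear space whose general point has border rank larger than $n^2/6$.
\end{corollary}

Taking $r=9n$, the equations of degree $r+1$ do not distinguish $\s_r(v_k(Y))$ from certain points of border rank $r^2/486$ or more, however large $k$ is.

We deduce Theorem~\ref{thm_main}\ref{item_above} from a vanishing statement. Parametrize the affine cone over $X$ by $x(c)=c^d$ with $c\in W$ in the Veronese case, and by $x(c)=c^{(1)}\ot\dots\ot c^{(d)}$ with $c\in W^d$ in the Segre case. Let $\hat T_c\subset V$ be the image of the differential of $x$ at $c$. In the Segre case, ``degree $m$ in $c$'' means degree $m$ in each $c^{(l)}$.

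\begin{lemma}[Main Lemma]\label{lem_main}
Fix $d\ge3$ and $\ep>0$, and let $n$ be sufficiently large. Let
\[
u=\lceil(1+\ep)\kappa\rceil,\qquad N=\lceil \ep\kappa/3\rceil,\qquad d\le m\le n^{1/(48d)}.
\]
Let $\Psi(f;c_1,\dots,c_u)$ be a polynomial, homogeneous of degree $N+1$ in $f\in V$ and of degree $m$ in each $c_s$. Suppose that, for all $c_1,\dots,c_u$, the derivative of $\Psi(\,\cdot\,;c_1,\dots,c_u)$ in every direction of $\hat T_{c_1}+\dots+\hat T_{c_u}$ is zero. Then $\Psi=0$.
\end{lemma}

To use the lemma, we differentiate an equation of $\s_r(X)$ as often as possible in the direction $x(c_1)$, then in the direction $x(c_2)$, and so on. The result is constant along the tangent spaces at all of these points. If the equation has low degree, then only a few derivatives are taken at most of the points, and we obtain a polynomial that the lemma forbids.

\subsection{Background and history}

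Eisenbud, Koh and Stillman \cite{EKS} conjectured that secant varieties of curves of high degree are defined by minors, and Eisenbud asked the same question in higher dimensions. For smooth varieties, Buczy\'nski, Ginensky and Landsberg \cite[Thm~1.1.1]{BGL} reduced the set-theoretic problem for Veronese re-embeddings to the case of projective space. They then asked whether $\s_r(v_k(\PP^n))$ is cut out by some equations of degree $r+1$, not necessarily minors, for infinitely many $k$ \cite[Question~1.2.3]{BGL}.

The minors are now well understood. Buczy\'nska and Buczy\'nski \cite{BB} proved that for large $k$ they cut out the \emph{cactus variety}, which is swept out by the spans of all subschemes of length $r$. It equals the secant variety when $n\le3$, but not in general. See \cite{BBF,AP} for later developments. Corollary~\ref{cor_reembedding} concerns all equations, and implies that the answer to the question of \cite{BGL} is negative for $n\ge n_0$ and $9n\le r\le n^2/6$.

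In complexity theory an equation of $\s_r(X)$ is a certificate that a border rank exceeds $r$. Certificates that come from the rank of a matrix of linear forms cease to exist at $r=O(n^e)$. This is the \emph{cactus barrier} of Ga\l{}\k{a}zka \cite{Ga}, Efremenko, Garg, Oliveira and Wigderson \cite{EGOW}, and Buczy\'nski \cite{Bu}. In the Veronese case the cactus variety fills the space by $r=(1+o(1))\kappa$, as shown by Bernardi and Ranestad \cite{BR}. For $\CC^n\ot\CC^n\ot\CC^n$, Lovitz \cite{Lo} recently lowered the barrier from $6n-4$ to $2n-1$.

These results limit one way of producing equations, and there are others. Examples are the highest weight vectors of B\"urgisser and Ikenmeyer \cite{BI}, and the nonlinear flattenings of Dole\v{z}\'alek and Micha\l{}ek \cite{DM}, which do distinguish secant from cactus varieties. Buczy\'nski \cite[\S1.5]{Bu} asks whether the other existing methods are subject to a version of the barrier. Theorem~\ref{thm_main} gives a barrier that depends only on the degree of the equation. It does not contain the barriers above, since minors can have very large degree.

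Regarding $\alpha_r(X)$ itself, the bound $\alpha_r(X)\ge r+1$ is classical, and the equations of degree $r+1$ are described by prolongation, see Landsberg and Manivel \cite{LM} and Sidman and Sullivant \cite{SS}. In the other direction, Kumar and Volk \cite{KV} showed that tensors have equations of degree polynomial in $n$ far beyond the barrier.

\begin{remark}
The threshold $\kappa$ is sharp, but we do not claim that the exponent $1/(50d)$ is, and we have not estimated how large $n$ must be. In particular, Corollary~\ref{cor_reembedding} says nothing in small dimensions.
\end{remark}

\subsection{The idea of the proof}\label{sect_idea}

We polarize $\Psi$ and regard it as a vector in a large tensor power of a Hermitian space. Its hypothesis becomes a linear relation between the identity and certain averaged permutations, each of which exchanges a set of indices of $f$ with indices belonging to a random point $c_s$. This is the expansion that underlies Bombieri's inequality for products of polynomials \cite{BBEM}.

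For the relation to hold, some of the averages must be negative. A negative eigenvalue means that a block of indices is skew-symmetric with many other blocks, like the rows of a determinant. Blocks of fewer than $e$ indices have too few states for this. A block of $e$ indices can be skew-symmetric with at most a fraction $h/u$ of the points, and larger blocks are controlled by their complements. The main point, which arises only for $d\ge4$, is that two overlapping blocks of $e$ indices cannot behave in this way at the same time. Among $d-1$ indices there is room for only $\lfloor (d-1)/e\rfloor$ disjoint blocks, and this gives the constant $\kappa$.

The averages are normalized Jucys--Murphy elements. Their use follows Olshanski's semigroup method and Okounkov's proof of Thoma's theorem \cite{Ok}; see \cite{Ne} for products of several symmetric groups. We need no results from that theory. The two estimates we prove are modelled on the Pauli exclusion principle and on the monogamy of entanglement.

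\subsection*{Overview}
In \S\ref{sect_averages} we prove the estimates on averaged permutations. In \S\ref{sect_lower} we prove Lemma~\ref{lem_main} and Theorem~\ref{thm_main}\ref{item_above}. In \S\ref{sect_sharp} we recall the equations below the threshold and prove the two corollaries.

\section{Averages of permutations}\label{sect_averages}

\subsection{Notation and basic rules}

Let $\Omega$ be a finite set, whose elements we call \emph{slots}. Permutations of $\Omega$ act unitarily on $(\CC^n)^{\ot\Omega}$. A \emph{tuple} is an ordered sequence of distinct slots. For disjoint tuples $S,T$ of the same length, $(S\,T)$ is the permutation that exchanges them entry by entry. If $S$ and $T$ meet, we set $(S\,T)=0$. For pairwise disjoint tuples,
\begin{equation}\label{eq_three}
(T\,Z)(T'\,Z)=(T\,T')(T\,Z).
\end{equation}

\begin{definition}
Fix a constant $C_0$. A \emph{sampling} of length $k$, where $1\le k\le d$, is a probability distribution $\pi$ on tuples of length $k$ in which each slot occurs with probability at most $C_0n^{-e}$. For any tuple $S$ of length $k$ put
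\[
A^\pi_S=\EE_{T\sim\pi}\,(S\,T).
\]
This is a self-adjoint operator of norm at most $1$. We omit $\pi$ when it is understood.
\end{definition}

In this section implied constants depend only on $d$, $C_0$ and the functions fixed below. For operators, $O(\cdot)$ refers to the operator norm. A bounded number of independently sampled tuples are disjoint from one another, and from any given bounded set of slots, except with probability $O(n^{-e})$. In an average of bounded operators we may therefore discard or restore the exceptional terms at a cost of $O(1/n)$, and we do so without comment.

Call $F\colon\RR\to\RR$ \emph{admissible} if it is smooth and bounded, and $F',F''\in L^2$. Then $F'$ has integrable Fourier transform. For self-adjoint $A,B$ and any $Y$ we have $\|\exp(itA)-\exp(itB)\|\le|t|\|A-B\|$ and $\|[\exp(itA),Y]\|\le|t|\|[A,Y]\|$. Fourier inversion therefore gives
\begin{equation}\label{eq_lipschitz}
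\|F(A)-F(B)\|\le C_F\|A-B\|,\qquad \|[F(A),Y]\|\le C_F\|[A,Y]\|.
\end{equation}
Fix a smooth $\chi\colon\RR\to[0,1]$ equal to $1$ on $(-\infty,-2]$ and to $0$ on $[-1,\infty)$. The admissible functions we use are $\chi$, $w=(1-\chi)^2$, and
\[
G(y)=\frac{\chi(y)}{y},\qquad H(y)=\frac{\chi(y)}{y^2},\qquad K(y)=\frac{G(y)}{\sqrt{-y}},
\]
the last three being zero on $[-1,\infty)$. Put
\[
\delta=n^{-1/48},\qquad F_S=F(A_S/\delta),
\]
and write $Y\approx Y'$ if $Y-Y'=O(n^{-3/4})$.

\begin{lemma}\label{lem_rules}
Let $F,\tilde F$ be admissible.
\begin{enumerate}
\item\label{item_cov} If a permutation $\tau$ moves at most $4d$ slots, then $\tau A_S\tau^{-1}=A_{\tau S}+O(1/n)$ and $\tau F_S\tau^{-1}\approx F_{\tau S}$. In particular $(S\,T)F_S\approx F_T(S\,T)$.
\item\label{item_comm} If $S$ and $S'$ are disjoint, then $F_S\tilde F_{S'}\approx\tilde F_{S'}F_S$. The two operators may be formed with different samplings.
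\end{enumerate}
\end{lemma}

\begin{proof}
We have $\tau(S\,T)\tau^{-1}=(\tau S\ \tau T)$, and $\tau T=T$ except with probability $O(1/n)$. With \eqref{eq_lipschitz} this proves \ref{item_cov}, with error $O(\delta^{-1}n^{-1})$ in the second assertion. Applying it to $\tau=(S'\,T')$ and averaging over $T'$ gives $[F_S,A_{S'}]=O(\delta^{-1}n^{-1})$. By \eqref{eq_lipschitz} again, $[F_S,\tilde F_{S'}]=O(\delta^{-2}n^{-1})$.
\end{proof}

The dimension $n$ of the factors enters through the following operators. For a tuple $T$ of length $k$ and $a,b\in\{1,\dots,n\}^k$, let $E^T_{ab}$ be the corresponding matrix unit acting in the slots of $T$. Put
\[
\Theta_{T,T'}=\sum_{a,b}(E^T_{ab})^*E^{T'}_{ab}.
\]
Contracting the indices shows that $\Theta_{T,T'}$ is $n^c$ times a permutation. Here $c$ is the number of cycles of the partially defined map of $\{1,\dots,k\}$ that sends $j$ to $j'$ when $T_j=T'_{j'}$. Thus
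\begin{equation}\label{eq_theta}
\Theta_{T,T}=n^k,\qquad \|\Theta_{T,T'}\|\le n^{k-1}\ \text{ if } T\ne T',
\end{equation}
and $\Theta_{T,T'}=(T\,T')$ if $T$ and $T'$ are disjoint.

\subsection{The exclusion principle}

\begin{proposition}\label{prop_pauli}
Let $\pi$ be a sampling of length $k\le e$, and let $\beta=n^k\max_T\pi(T)$. Then for every tuple $S$ of length $k$,
\[
A_S\ \ge\ -\beta-O(n^{-1/4}).
\]
In particular, $A_S\ge -O(n^{-1/4})$ if $k<e$.
\end{proposition}

\begin{proof}
Let $0<\theta\le1$, and put $g_T=\chi\bigl((A_T+\beta)/\theta\bigr)$. By \eqref{eq_lipschitz} and Lemma~\ref{lem_rules}\ref{item_cov},
\[
(T\,T')g_{T'}=g_T(T\,T')+O(\theta^{-1}n^{-1})
\]
for all tuples $T,T'$ of length $k$. Let $\phi$ be a unit vector and let $T,T'\sim\pi$ be independent. In the expansion below, the terms with $T=T'$ contribute at most $\beta\,\EE_T\|g_T\phi\|^2$. By \eqref{eq_theta}, those in which $T\ne T'$ meet contribute $O(n^{-e}n^{k-1})=O(1/n)$. Hence
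\begin{align*}
0&\le\sum_{a,b}\bigl\|\EE_T\,E^T_{ab}\,g_T\phi\bigr\|^2
=\EE_{T,T'}\la g_T\phi,\Theta_{T,T'}\,g_{T'}\phi\ra\\
&\le\EE_T\la\phi,g_T^2(\beta+A_T)\phi\ra+O(\theta^{-1}n^{-1}).
\end{align*}
Since $g_T^2(\beta+A_T)\le-\theta g_T^2$, we get $\EE_T\|g_T\phi\|^2=O(\theta^{-2}n^{-1})$. It follows that
\[
\|g_SA_S\phi\|=\|\EE_T\,(S\,T)g_T\phi\|+O(\theta^{-1}n^{-1})=O(\theta^{-1}n^{-1/2}).
\]
If $\phi$ is an eigenvector of $A_S$ with eigenvalue at most $-\beta-2\theta$, the left side is at least $2\theta$. This forces $\theta=O(n^{-1/4})$. For the last assertion, note that $\beta\le C_0n^{k-e}$.
\end{proof}

\subsection{Monogamy}

The next proposition says that, where a block of $e$ slots has negative average, every average that cuts the block is negligible.

\begin{proposition}\label{prop_monogamy}
Let $S$ and $\pi$ be a tuple and a sampling of length $e$, and let $\chi_S=\chi(A^\pi_S/\delta)$. Let $S'$ and $\pi'$ be a tuple and a sampling of a common length. If $S'$ contains some but not all of the slots of $S$, then
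\[
A^{\pi'}_{S'}\,\chi_S=O(\delta^2).
\]
\end{proposition}

\begin{proof}
After reordering entries, in the tuples and the samplings alike, write $S=(S^1,S^2)$ and $S'=(S^1,S^3)$, where $S^1$ consists of the common slots. The lengths of $S^1$ and $S^2$ are between $1$ and $e-1$, while $S^3$ may be empty. Split the tuples $T,T'\sim\pi$ like $S$, as $T=(T^1,T^2)$. Split the tuples $R,R'\sim\pi'$ like $S'$, as $R=(R^1,R^3)$. These four random tuples are independent. The operators $A_T,G_T,H_T,K_T$ are formed with $\pi$. For a tuple $Z$ of the same length as $S^1$, consider the self-adjoint operator
\[
B_Z=\EE_T\,G_T\,(T^1\,Z)\,G_T ,
\]
which has norm $O(1)$. Let $\phi$ be a unit vector.

\emph{Step 1: $\delta B_Z\approx\delta\,\EE_T\,G_T^2\,(T^1\,Z)$.}
Substitute $\delta G_T=A_TH_T=\EE_{T'}(T\,T')H_T$ for the last factor of $\delta B_Z$. When $T,T',Z$ are pairwise disjoint, Lemma~\ref{lem_rules} gives
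\begin{align*}
G_T(T^1\,Z)(T\,T')H_T&=G_T(T\,T')(T'^1\,Z)H_T\\
&\approx G_TH_{T'}(T\,T')(T'^1\,Z)
\approx H_{T'}(T\,T')G_{T'}(T'^1\,Z).
\end{align*}
Now average over $T$, and use $H_{T'}A_{T'}G_{T'}=\delta G_{T'}^2$.

\emph{Step 2: $B_Z\le O(n^{-1/4})$.}
We have
\begin{align*}
0&\le\sum_{a,b}\bigl\|\EE_T\,E^{T^2}_{ab}(T^1\,Z)K_T\phi\bigr\|^2\\
&=\EE_{T,T'}\bigl\la\phi,\,K_T(T^1\,Z)\,\Theta_{T^2,T'^2}\,(T'^1\,Z)K_{T'}\phi\bigr\ra .
\end{align*}
Since $T^2$ has length at most $e-1$, we have $\|\Theta_{T^2,T'^2}\|\le n^{e-1}$. So the terms in which $T,T',Z$ are not pairwise disjoint contribute $O(1/n)$. In the other terms, by \eqref{eq_three}, the operator is
\[
K_T(T\,T')(T^1\,Z)K_{T'}\approx K_T^2\,(T\,T')(T^1\,Z).
\]
Average over $T'$ and use $K_T^2A_T=-\delta G_T^2$. By Step 1 we obtain $0\le-\delta\la\phi,B_Z\phi\ra+O(n^{-3/4})$, which suffices.

\emph{Step 3: $\EE_R\|B_{R^1}\phi\|=O(n^{-1/8})$.}
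The distribution $\pi''$ of $R^1$ is a sampling of length less than $e$. By Proposition~\ref{prop_pauli},
\[
\EE_R\,B_{R^1}=\EE_T\,G_T\,A^{\pi''}_{T^1}\,G_T\ \ge\ -O(n^{-1/4}).
\]
Together with Step 2, this gives a number $\eta=O(n^{-1/4})$ such that the operators $\eta-B_{R^1}$ are positive semidefinite and their average is at most $2\eta$. They are also bounded, so
\[
\EE_R\|(\eta-B_{R^1})\phi\|^2\le O(1)\,\EE_R\la\phi,(\eta-B_{R^1})\phi\ra=O(\eta),
\]
and the claim follows.

\emph{Step 4.} We have $\delta\chi_S=G_SA_S\approx\EE_T(S\,T)G_T$. We may assume that $T$ avoids $S$ and $S'$. Then $(S\,T)$ carries $S'$ to $Y=(T^1,S^3)$, so
\[
\delta A^{\pi'}_{S'}\chi_S\approx\EE_T\,(S\,T)\,A^{\pi'}_Y\,G_T .
\]
For pairwise disjoint $T,R,R',S^3$, formula \eqref{eq_three} gives
\[
(Y\,R)(Y\,R')=\tau\cdot(T^1\,R^1),\qquad \tau=(R\,R')(S^3\,R^3).
\]
The permutation $\tau$ does not depend on $T$ and fixes $T$, so $G_T\tau\approx\tau G_T$. Hence, by Step 3,
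\[
\EE_T\|A^{\pi'}_YG_T\phi\|^2\approx\EE_{R,R'}\la\phi,\tau B_{R^1}\phi\ra=O(n^{-1/8}).
\]
Thus $\delta\|A^{\pi'}_{S'}\chi_S\phi\|=O(n^{-1/16})=O(\delta^3)$.
\end{proof}

\begin{corollary}\label{cor_count}
Let $I$ be a set of at most $d$ slots. For each subset $S\subset I$ of size $e$, choose an ordering of $S$ and a sampling of length $e$, and form $\chi_S$. Then $\chi_S\chi_{S'}=O(\delta)$ whenever $S$ and $S'$ are distinct and meet. Moreover, as $n\to\infty$,
\[
\sum_S\chi_S\ \le\ \lfloor |I|/e\rfloor+o(1).
\]
\end{corollary}

\begin{proof}
The first claim follows from Proposition~\ref{prop_monogamy}, since $\chi_S\chi_{S'}=\delta^{-1}G_SA_S\chi_{S'}$. By this and Lemma~\ref{lem_rules}\ref{item_comm}, any two of the $\chi_S$ commute up to $O(\delta)$. Put $\mu=\lfloor|I|/e\rfloor$, fix $t$, and expand $(\sum\chi_S)^t$. A word containing two distinct sets that meet is $O_t(\delta)$. Every other word is formed from a family of at most $\mu$ disjoint sets, so there are at most $C_d\mu^t$ such words, each of norm at most $1$. Hence $\|\sum\chi_S\|\le(C_d\mu^t+O_t(\delta))^{1/t}$. Let $n\to\infty$ and then $t\to\infty$.
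\end{proof}

\section{Proofs of the lower bounds}\label{sect_lower}

In this section implied constants may depend on $d$ and $\ep$.

\subsection{Polarization}

Suppose that $\Psi$ is as in Lemma~\ref{lem_main} and is not zero. Its full polarization is a multilinear form $\psi\in(W^*)^{\ot\Omega}\cong(\CC^n)^{\ot\Omega}$, which we normalize to be a unit vector. The set $\Omega$ is described as follows.
\begin{itemize}
\item There are $N+1$ \emph{particles}, numbered $i=0,\dots,N$, one for each copy of $f$. Particle $i$ has slots $(i,1),\dots,(i,d)$.
\item There are $u$ \emph{clusters}, one for each $c_s$.
\item In the Veronese case all slots have the same \emph{colour}. In the Segre case there are $d$ colours, and $(i,l)$ has colour $l$. In both cases each cluster has $m$ slots of each colour.
\end{itemize}
The vector $\psi$ is invariant under permutations of the particles, and under colour-preserving permutations within one particle or within one cluster.

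We identify the slots of particle $0$ with $[d]=\{1,\dots,d\}$, and order subsets of $[d]$ increasingly. To a nonempty $S\subset[d]$ we attach two samplings.
\begin{itemize}
\item The sampling $\pi_S$ chooses a cluster uniformly, and then a tuple in it uniformly among those coloured like $S$.
\item The sampling $\rho_S$ chooses $i\in\{1,\dots,N\}$ uniformly, and returns the copy $S_i$ of $S$ in particle $i$.
\end{itemize}
These are samplings because $u$ and $N$ are at least a constant times $n^e$. From now on, for $S\subset[d]$, write
\[
A_S=A^{\pi_S}_S,\qquad J_S=A^{\rho_S}_S,\qquad p_S=\chi(A_S/\delta),\qquad q_S=\chi(J_S/\delta),
\]
and $A_\emptyset=1$. Put $b_k=\binom mk$ in the Veronese case and $b_k=m^k$ in the Segre case.

\begin{lemma}\label{lem_relation}
For every $l\in[d]$, with $I=[d]\setminus\{l\}$,
\begin{equation}\label{eq_relation}
\sum_{S\subset I}b_{|S|}\,A_S\psi=0 .
\end{equation}
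\end{lemma}

\begin{proof}
Fix a cluster $s$. Replacing the $l$-th factor of $x(c_s)$ by an arbitrary vector gives an element of $\hat T_{c_s}$. So $\psi$ vanishes when $c_s$ is substituted, colour by colour, in all slots of $I$ and of the cluster. Equivalently, $\sum_{\gamma\in\Gamma}\gamma\psi=0$, where $\Gamma$ is the group of colour-preserving permutations of these slots.

The stabilizer $\Gamma_0$ of the set $I$ fixes $\psi$. A coset $\gamma\Gamma_0$ is determined by the set $\gamma(I)=(I\setminus S)\cup T$, where $S\subset I$ and $T$ is a subset of the cluster with the same colours as $S$. It is represented by $(S\,T)$, for any ordering of $T$ that matches the colours. For given $S$ there are $b_{|S|}$ such sets $T$. Sum over the cosets and average over $s$.
\end{proof}

\subsection{Choosing the omitted slot}

If $d$ is even, put $L_l=1$ for all $l$. If $d$ is odd, put
\[
L_l=\prod_{F\subset[d],\ |F|=e,\ l\in F}(1-q_F),
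\]
with the factors in any fixed order. Informally, $L_l$ keeps the part of $\psi$ in which the slot $l$ belongs to no skew-symmetric block.

\begin{lemma}\label{lem_choice}
For $n$ large there is an $l\in[d]$ with $\|L_l\psi\|\ge 1/(2d)$.
\end{lemma}

\begin{proof}
We may assume that $d=2e+1$. It suffices to show that
\begin{equation}\label{eq_sumL}
\operatorname{Re}\sum_l\la\psi,L_l\psi\ra\ge1-o(1).
\end{equation}
Sets containing $l$ meet one another, so Corollary~\ref{cor_count} gives $L_l=1-\sum_{F\ni l}q_F+O(\delta)$. Therefore $\sum_lL_l=d-e\sum_{|F|=e}q_F+O(\delta)$. If $d\ge5$, then $\lfloor d/e\rfloor=2$, and \eqref{eq_sumL} follows from Corollary~\ref{cor_count}.

Let $d=3$, and write $q_l,J_l$ for $q_{\{l\}},J_{\{l\}}$. The $q_l$ commute, so $\sum_lL_l=\sum_l(1-q_l)\ge1-q_1q_2q_3$. It remains to prove that $\|q_1q_2q_3\psi\|=o(1)$. Let $J_{i,l}$ be the average attached to the slot $(i,l)$ and the sampling $\rho_{\{l\}}$, and let $q_{i,l}=\chi(J_{i,l}/\delta)$. Choose $j_1,j_2,j_3\in\{1,\dots,N\}$, and put
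\[
Y=\bigl((j_1,1),(j_2,2),(j_3,3)\bigr),\qquad \xi=q_{j_1,1}\,q_{j_2,2}\,q_{j_3,3}\,\psi .
\]
The vector $\xi$ is invariant under permutations of the particles other than $0,j_1,j_2,j_3$. Let $\tau_i=([d]_i\ Y)$ be the exchange of particle $i$ with $Y$. For two distinct such particles $i,i'$, formula \eqref{eq_three} gives $\la\tau_i\xi,\tau_{i'}\xi\ra=\la\xi,\tau_i\xi\ra$. Hence
\[
\EE_i\la\xi,\tau_i\xi\ra=\|\EE_i\,\tau_i\xi\|^2+O(1/n)\ge-O(1/n).
\]
Average this over independent uniform $j_1,j_2,j_3$. Operators with different values of $l$ act in disjoint sets of slots, and by Lemma~\ref{lem_rules},
\[
\EE_j\ q_{j,l}\,\bigl((i,l)\ (j,l)\bigr)\,q_{j,l}
\approx\EE_j\ q_{i,l}\,\bigl((i,l)\ (j,l)\bigr)\,q_{i,l}=q_{i,l}^2\,J_{i,l}.
\]
After conjugating by the exchange of the particles $0$ and $i$, which fixes $\psi$, we obtain
\[
\Bigl\la\psi,\ \prod_{l=1}^3q_l^2J_l\ \psi\Bigr\ra\ge-O(n^{-3/4}).
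\]
The three factors commute and satisfy $q_l^2J_l\le-\delta q_l^2$. So the left side is at most $-\delta^3\|q_1q_2q_3\psi\|^2$. As $\delta^3=n^{-1/16}$, the claim follows.
\end{proof}

\subsection{Proof of the main lemma}

Let $l$ be as in Lemma~\ref{lem_choice}, and put
\[
I=[d]\setminus\{l\},\qquad L=L_l,\qquad \phi=L\psi,\qquad M=m^{d-1}.
\]
Then $1/(2d)\le\|\phi\|\le1$, all coefficients in \eqref{eq_relation} are at most $M$, and $M\delta\le n^{-1/(48d)}=o(1)$.

First we check that $\phi$ almost satisfies \eqref{eq_relation}. Let $S\subset I$, and let $1-q_F$ be a factor of $L$. If $F\cap S=\emptyset$, then $q_F$ and $A_S$ act in disjoint sets of slots and commute. Otherwise $S$ contains some but not all of $F$, because $l\in F\setminus S$. In that case $A_Sq_F$ and $q_FA_S$ are $O(\delta^2)$ by Proposition~\ref{prop_monogamy}. Let $L^S$ be the product of those factors of $L$ for which $F\cap S=\emptyset$. Then $L^S$ commutes with $A_S$, and
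\begin{equation}\label{eq_commute}
A_SL=L^SA_S+O(\delta^2),\qquad LA_S=L^SA_S+O(\delta^2).
\end{equation}
Applying $L$ to \eqref{eq_relation} and pairing with $\phi$, we conclude that
\begin{equation}\label{eq_almost}
\|\phi\|^2+\sum_{\emptyset\ne S\subset I}b_{|S|}\la\phi,A_S\phi\ra=O(M\delta).
\end{equation}
We now bound each term of the sum from below.

\smallskip
\emph{Sets with $|S|<e$.} Proposition~\ref{prop_pauli} gives $\la\phi,A_S\phi\ra\ge-O(\delta)$.

\smallskip
\emph{Sets with $|S|=e$.} The sampling $\pi_S$ is uniform on $u\,e!\,b_e$ tuples in the Veronese case, and on $u\,b_e$ tuples in the Segre case. In both cases the number $\beta$ of Proposition~\ref{prop_pauli} satisfies $b_e\beta=h/u$. Every eigenvalue of $A_S$ is at least $-\beta-O(\delta)$, and $p_S$ is the identity on the eigenspaces with eigenvalue at most $-2\delta$. Hence $A_S\ge-\beta p_S-O(\delta)$. By Corollary~\ref{cor_count},
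\begin{align*}
\sum_{S\subset I,\ |S|=e}b_e\la\phi,A_S\phi\ra
&\ge-\frac hu\Bigl(\Bigl\lfloor\frac{d-1}{e}\Bigr\rfloor+o(1)\Bigr)\|\phi\|^2-O(M\delta)\\
&=-\frac\kappa u\|\phi\|^2-o(1).
\end{align*}

\smallskip
\emph{Sets with $|S|>e$.} Let $F=[d]\setminus S$, so that $l\in F$ and $|F|\le e$. We claim that $L^S=1-q_F$. If $|F|=e$, then $d$ is odd and this is the definition. If $|F|<e$, then $L^S=1$, and also $q_F=0$, because $J_F\ge-O(n^{-1/4})>-\delta$ by Proposition~\ref{prop_pauli}. Recalling that $w=(1-\chi)^2$, we get from \eqref{eq_commute}
\[
\la\phi,A_S\phi\ra=\la w(J_F/\delta)\psi,A_S\psi\ra+O(\delta^2).
\]
The product $(S\,S_i)(F\,F_i)$ exchanges the particles $0$ and $i$, so it fixes $\psi$. Thus $J_F\psi=J_S\psi$. Since $J_F$ and $J_S$ commute, $w(J_F/\delta)\psi=w(J_S/\delta)\psi$.

For $T\sim\pi_S$ put $\tilde J_T=A^{\rho_S}_T=\EE_i\,(S_i\,T)$. We apply Lemma~\ref{lem_rules}\ref{item_cov} twice, first to $(S\,T)$ and then to the exchange of the particles $0$ and $i$. This gives
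\begin{align*}
\la\psi,w(J_S/\delta)(S\,T)\psi\ra
&\approx\la\psi,(S\,T)\,w(\tilde J_T/\delta)\psi\ra\\
&\approx\EE_i\la\psi,(S_i\,T)\,w(\tilde J_T/\delta)\psi\ra
=\la\psi,\tilde J_T\,w(\tilde J_T/\delta)\psi\ra .
\end{align*}
The last number is at least $-2\delta$, because $0\le w\le1$ and $w$ vanishes on $(-\infty,-2]$. Averaging over $T$ yields $\la\phi,A_S\phi\ra\ge-O(\delta)$.

\smallskip
Substituting the three bounds into \eqref{eq_almost}, we find
\[
\Bigl(1-\frac\kappa u\Bigr)\|\phi\|^2\le o(1).
\]
Since $u\ge(1+\ep)\kappa$ and $\|\phi\|\ge1/(2d)$, this is impossible for large $n$. Lemma~\ref{lem_main} is proved. \qed

\subsection{Proof of Theorem~\ref{thm_main}\ref{item_above}}\label{sect_proof_above}

After renaming $\ep$, assume $r\ge(1+2\ep)\kappa$. Let $P_0$ be a nonzero form of degree $D$ vanishing on $\s_r(X)$. Write $\partial_v$ for the derivative with respect to $f$ in the direction $v\in V$. For $s=1,\dots,r$ define
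\[
P_s(f;c_1,\dots,c_s)=\partial_{x(c_s)}^{\,j_s}P_{s-1}(f;c_1,\dots,c_{s-1}),
\]
where $j_s$ is the largest integer for which the right side is not identically zero. Thus
\begin{equation}\label{eq_top}
\partial_{x(c)}^{\,j_s+1}P_{s-1}=0\qquad\text{for all } c.
\end{equation}
These polynomials have the following three properties.

First, $j_1\ge j_2\ge\dots\ge j_r$, by \eqref{eq_top} and because derivatives commute. As $\sum j_s\le D$, we get $j_s\le D/s$.

Second, differentiating \eqref{eq_top} with respect to $c$ at $c=c_s$ shows that $\partial_vP_s=0$ for $v\in\hat T_{c_s}$. Hence $\partial_vP_t=0$ for all $t\ge s$ and all such $v$.

Third, $\deg_fP_s\ge r-s+1$. Indeed, by induction $P_s$ vanishes whenever $f$ is a sum of $r-s$ points of the cone over $X$, because $P_{s-1}$ then vanishes on the line $f+\CC\,x(c_s)$. So $P_r$ vanishes at $f=0$, and every $P_s$ has positive degree in $f$. Since $X$ spans $\PP V$, it follows that every $j_s$ is at least $1$, which gives the bound.

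Let $u$ and $N$ be as in Lemma~\ref{lem_main}, and put $t=\lfloor(r-u)/2\rfloor$. For $n$ large we have $t\ge N$ and $t\ge c_\ep r$, where $c_\ep>0$ depends only on $\ep$. Put $m=d\lfloor D/t\rfloor$. Then $m\ge d$, as $D>r$.

The polynomial $P_{t+u}$ has degree at least $t+1\ge N+1$ in $f$, and degree at most $m$ in each of $c_{t+1},\dots,c_{t+u}$. Give $c_1,\dots,c_t$ general values. Differentiate in general fixed directions until the degree in $f$ is $N+1$. Then multiply by nonzero forms in $c_{t+1},\dots,c_{t+u}$, so that the degree in each of them becomes $m$. The result is nonzero and satisfies the condition on derivatives in Lemma~\ref{lem_main}. Therefore $m>n^{1/(48d)}$, and for $n$ large
\[
D\ \ge\ \frac{tm}{d}\ >\ \frac{c_\ep}{d}\,r\,n^{1/(48d)}\ \ge\ r\,n^{1/(50d)} .
\]
This completes the proof. \qed

\section{Sharpness and consequences}\label{sect_sharp}

\subsection{Proof of Theorem~\ref{thm_main}\ref{item_below}}

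Let $d=2e$. The middle flattening has rank one on $X$. It has size $\binom{n+e-1}{e}\ge\kappa$ in the Veronese case and $n^e=\kappa$ in the Segre case, and it is invertible at a sum of that many general points of $X$. So for $r<\kappa$ its minors of size $r+1$ give a nonzero equation. The opposite inequality $\alpha_r(X)\ge r+1$ is the case $s=0$ of the third property in \S\ref{sect_proof_above}, whose proof is valid for every $r$.

Let $d=2e+1$. We use the Koszul flattenings of Landsberg and Ottaviani \cite{LO13,LO15}; compare also \cite[\S3]{Lo} for the rank computation. Fix $p\ge1$, and write $W=W_0\oplus W_1$, where $W_0$ has basis $a_0,\dots,a_{2p}$. Let $E=S^eW_1$ in the Veronese case and $E=W_1^{\ot e}$ in the Segre case. Projecting the first factor of $W^{\ot d}$ to $W_0$ and the others to $W_1$ gives a linear map $V\to W_0\ot E\ot E$. It sends each $x(c)$ to a tensor of rank at most one. To $a\ot y\ot y'$ associate the map
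\[
\Lambda^pW_0\ot E^*\to\Lambda^{p+1}W_0\ot E,\qquad \omega\ot\lambda\mapsto\lambda(y)\,(a\wedge\omega)\ot y',
\]
and extend linearly. We get a matrix of linear forms on $V$ whose rank on $X$ is at most $\binom{2p}{p}$.

Let $t=\lfloor\dim E/(p+1)\rfloor$. For $0\le i\le2p$ and $1\le j\le t$, choose general rank one tensors $y_{ij}\in E$. Any $(p+1)t$ of them are independent. The tensor $\sum_{i,j}a_i\ot y_{ij}\ot y_{ij}$ lies in the image of $V$. In the Veronese case, with $y_{ij}=z_{ij}^e$, it is the image of a multiple of $\sum a_iz_{ij}^{2e}$. Its Koszul map factors through a space with basis $[i,j,Q]$, where $Q\subset\{0,\dots,2p\}\setminus\{i\}$ has size $p$:
\[
a_Q\ot\lambda\mapsto\sum_{i\notin Q,\ j}\lambda(y_{ij})\,[i,j,Q],\qquad
[i,j,Q]\mapsto(a_i\wedge a_Q)\ot y_{ij}.
\]
Here $a_Q$ is the wedge product of the $a_i$ with $i\in Q$. The first map is surjective, as one sees by fixing $Q$. The second is injective, as one sees by fixing $Q\cup\{i\}$. So the rank is $(2p+1)t\binom{2p}{p}$.

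Consequently, minors of size $\binom{2p}pr+1$ give a nonzero equation of $\s_r(X)$ whenever
\[
r<(2p+1)t=\Bigl(2-\frac1{p+1}-o(1)\Bigr)h .
\]
Take $p=\lceil1/\ep\rceil$. \qed

\subsection{Proof of Corollary~\ref{cor_fixed_order}}

For $\nu\le n$, let $X_\nu\subset\PP V_\nu$ and $\kappa_\nu$ be the variety and the threshold attached to $\CC^\nu\subset W$. Projecting $W$ onto $\CC^\nu$ shows that $\s_r(X)\cap\PP V_\nu=\s_r(X_\nu)$. Let $\nu\le n$ be maximal with $2\kappa_\nu\le r$.

We claim that, for $r$ large, $\nu\ge r^{1/d}$ and $\s_r(X_\nu)\ne\PP V_\nu$. If $\nu=n$, the second assertion is the hypothesis, and it implies $r<n^d$. If $\nu<n$, then $r<2\kappa_{\nu+1}=O(\nu^e)$, which gives the first assertion. It also gives $\dim\s_r(X_\nu)\le rd\nu=O(\nu^{e+1})$, which is less than $\dim\PP V_\nu$ because $e+1<d$.

Apply Theorem~\ref{thm_main}\ref{item_above} to $X_\nu$ with $\ep=1$. Every equation of $\s_r(X)$ of degree less than $r^{1+1/(50d^2)}$ vanishes identically on $\PP V_\nu$, and this space is not contained in $\s_r(X)$. \qed

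\subsection{Proof of Corollary~\ref{cor_reembedding}}

Choose a smooth point $y$ of $Y$, an affine chart of $\PP U$ containing it, and a local analytic parametrization of $Y$ near $y$ by a neighbourhood of $0$ in $W=\CC^n$. Composing with the $k$-th power gives a holomorphic map $\gamma$ from this neighbourhood to the cone over $v_k(Y)$. The cubic term of its Taylor series is $\Lambda(z^3)$ for a linear map $\Lambda\colon S^3W\to S^kU$. This map is injective, because forms of degree $k\ge3$ surject onto $\mathcal O_{Y,y}/\mathfrak m_y^4$. Moreover
\[
\Lambda(z^3)=\lim_{t\to0}\frac{\gamma(3tz)-3\gamma(2tz)+3\gamma(tz)-\gamma(0)}{6t^3}
\]
has border rank at most $4$. Hence, with $r'=\lfloor r/4\rfloor$, the map $\Lambda$ sends $\s_{r'}(v_3(\PP W))$ into $\s_r(v_k(Y))$.

For $n$ large we have $r'\ge2.2\,n$ and $r'>r/5$. Theorem~\ref{thm_main}\ref{item_above}, with $d=3$ and $\ep=1/10$, shows that every equation of $\s_r(v_k(Y))$ of degree at most $\frac15rn^{1/150}$ vanishes on the image of $\Lambda$. This image has dimension $n(n+1)(n+2)/6$, whereas the cone over $\s_R(v_k(Y))$ has dimension at most $R(n+1)$. So its general point has border rank at least $n(n+2)/6$. \qed

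\medskip
Theorem~\ref{thm_main} locates the jump of $\alpha_r(X)$, but leaves its height open.

\begin{question}
For fixed $d$ and $\ep$, and $r=\lceil(1+\ep)\kappa\rceil$, what is the order of growth of $\alpha_r(X)$ as $n\to\infty$?
\end{question}

\end{document}
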